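\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fL}{\Delta^{\alpha/2}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}

\title{Fractional heat kernel in cones via two test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bogdan--Grzywny factorization of the heat kernel
of the fractional Laplacian in a right circular cone. Each of the two bounds
comes from one application of Dynkin's formula, and no boundary potential
theory is needed.
\end{abstract}

\section{Introduction}\label{s:I}

In 2003 Varopoulos \cite{V} estimated the classical heat kernel of Lipschitz
domains in terms of survival probabilities. For the fractional Laplacian, sharp
bounds in $C^{1,1}$ domains were found in 2008 by Chen, Kim and Song
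\cite{CKS}. Soon afterwards Bogdan and Grzywny \cite[Theorem~1]{BG} proved that
every right circular cone $\Gamma$ satisfies
\begin{equation}\label{eq:main}
p^\Gamma_t(x,y)\approx P_x(\tau_\Gamma>t)\,P_y(\tau_\Gamma>t)\,p_t(x,y)\,,
\quad x,y\in\Rd\,,\;t>0\,.
\end{equation}
Here $p$ is the transition density of the isotropic $\alpha$-stable process,
$\tau_\Gamma$ is its exit time from $\Gamma$, and $p^\Gamma$ is the transition
density of the process killed at that time. Their proof combines \cite{CKS}
with the estimates for cones from \cite{BB,M}, the boundary Harnack principle
(BHP), the L\'evy system and intrinsic ultracontractivity.

In 2010 Bogdan, Grzywny and Ryznar \cite{BGR} published a simpler proof, valid
for $\kappa$-fat sets. It has three parts. First, BHP is used to compare
survival probabilities at different times with an exit probability and the
mean exit time of an auxiliary set. Then the domain is cut into three pieces,
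and the jumps between them are estimated by the Ikeda--Watanabe formula.
Finally, the heat kernel of a union of two balls is bounded from below. This
scheme was extended to other processes in \cite{CKS2,L}. In 2020 Cho, Kim, Song
and Vondra\v{c}ek \cite[Section~2.6]{CKSV} replaced BHP in its first part by
Dynkin's formula. The proofs in \cite{BGR} and \cite{CKSV} are the simplest
that we know of.

In this note we prove (\ref{eq:main}), for all dimensions, indices and
apertures, without any of the three parts. Let $v(x)$ be the expected time
which the process starting at $x$ spends in the ball $B(x,1)$ before time $1$
and before it leaves an open set $D$. One test function in Dynkin's formula
gives $p^D_t(x,y)\le Cv(x)p_t(x,y)$ for $2\le t\le 4$. Another gives the
reverse inequality if $y$ is far from $D^c$. Since the factor $v(x)$ is the
same in both, integration in $y$ shows that it is comparable with the survival
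probability in the cone, and the semigroup property yields (\ref{eq:main}).
We never need to know where the process lands when it leaves a set, nor to
treat close and distant $x$, $y$ separately. The only estimate quoted in the
proof is that of the free kernel, (\ref{eq:free}) below.

Several ingredients are borrowed. Dynkin's formula is applied to cut-off
functions, to bound exit probabilities, in \cite{BKK,CKSV}. The positivity of
the fractional Laplacian of a bump function off its support is a familiar
source of subsolutions; see, for instance, the proof of BHP by Ros-Oton and
Serra \cite{RS}. The interior bound (\ref{eq:near}) is standard
\cite[Section~2.2]{CKSV}, and the passage from one boundary factor to two is
as in \cite{BG}. What appears to be new is to insert a cut-off of the free
kernel into Hunt's formula, and to use $v$ in both bounds.

The rest of this section fixes the notation. Section~\ref{s:o} contains the
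two inequalities for open sets. In Section~\ref{s:c} we deduce
(\ref{eq:main}), and then we also recover its explicit form given in
\cite{BG}.

Let $d\ge1$ and $0<\alpha<2$. The letters $c$, $C$ stand for positive constants
which may change from place to place. They depend only on $d$ and $\alpha$, and
in Section~\ref{s:c} also on the cone. We write $f\approx g$ if
$cg\le f\le Cg$. Let $p_t$ be the probability density on $\Rd$ with Fourier
transform $e^{-t|\xi|^\alpha}$. It is radial, smooth in $(t,x)$, and
$p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$. By \cite{BlG},
\begin{equation}\label{eq:free}
p_t(x)\approx t^{-d/\alpha}\wedge\frac{t}{|x|^{d+\alpha}}\,,
\quad x\in\Rd\,,\;t>0\,.
\end{equation}
Put $w(x)=(1+|x|)^{-d-\alpha}$. Since $w(x+y)\ge w(x)w(y)$, a bounded shift of
the argument changes $w$ by at most a bounded factor. We have
\begin{equation}\label{eq:der}
p_t\approx w\,,\qquad
|\partial_tp_t|+|\nabla p_t|+|\nabla^2p_t|\le Cw\,,\qquad 1\le t\le4\,.
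\end{equation}
The bounds for the derivatives are well known, and we recall the reason
(cf.~\cite{BJ}). Fix $t$ and write $p_t(x)=f_d(|x|^2)$. As $p_t$ is a marginal
of its $(d+2)$-dimensional counterpart, $f_d(r)=\pi\int_r^\infty f_{d+2}(s)ds$.
So $f_d'=-\pi f_{d+2}$ and $f_d''=\pi^2f_{d+4}$, and (\ref{eq:free}) in
dimensions $d+2$ and $d+4$ gives $(1+|x|)|\nabla p_t|+|\nabla^2p_t|\le Cw$.
By scaling, $-\alpha t\,\partial_tp_t=d\,p_t+x\cdot\nabla p_t$, and
(\ref{eq:der}) follows.

Let $(X_t,P_x)$ be the L\'evy process with transition density
$p_t(x,y)=p_t(y-x)$. On $\psi\in C_c^\infty(\Rd)$ its generator is
$$
\fL\psi(z)=\frac12\int_\Rd[\psi(z+u)+\psi(z-u)-2\psi(z)]\,\nu(u)\,du\,,
$$
where $\nu(u)$ is a positive constant times $|u|^{-d-\alpha}$. Thus $\fL\psi$
is continuous,
\begin{gather}
\|\fL\psi\|_\infty\le C\left(\|\psi\|_\infty+\|\nabla^2\psi\|_\infty\right),
\label{eq:C2}\\
\fL\psi(z)=\int_\Rd\psi(u)\nu(u-z)\,du\qquad
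\text{if $\psi\ge0$ and $\psi(z)=0$}\,.\label{eq:zero}
\end{gather}
If $g\in C_c^\infty([0,1]\times\Rd)$ and $T\le1$ is a stopping time, then
Dynkin's formula reads
\begin{equation}\label{eq:Dynkin}
E_xg(T,X_T)-g(0,x)=E_x\int_0^T(\partial_s+\fL)g(s,X_s)\,ds\,.
\end{equation}

For open $D\subset\Rd$ put $\delta_D(x)=\operatorname{dist}(x,D^c)$ and
$\tau_D=\inf\{t>0:X_t\notin D\}$. By right continuity, $X_{\tau_D}\notin D$ if
$\tau_D<\infty$. The heat kernel of $D$ is defined by Hunt's formula,
\begin{equation}\label{eq:Hunt}
p_t^D(x,y)=p_t(x,y)-E_x[\tau_D<t;\,p_{t-\tau_D}(X_{\tau_D},y)]\,,
\quad x,y\in\Rd\,,\;t>0\,.
\end{equation}
We use its basic properties (see, e.g., \cite[Section~2]{BGR}). It is
nonnegative and symmetric, it has the semigroup property,
$\int p_t^D(x,y)f(y)dy=E_x[\tau_D>t;\,f(X_t)]$ for Borel $f\ge0$, and for $r>0$,
\begin{equation}\label{eq:scale}
p^{rD}_{r^\alpha t}(rx,ry)=r^{-d}p_t^D(x,y)\,,\qquad
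P_{rx}(\tau_{rD}>r^\alpha t)=P_x(\tau_D>t)\,.
\end{equation}

\section{Open sets}\label{s:o}

Let $D\subset\Rd$ be any open set. We put $T=\tau_D\wedge1$ and
$$
v(x)=E_x\int_0^T\mathbf 1_{B(x,1)}(X_s)\,ds\,,\quad x\in\Rd\,.
$$
We also fix $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi(0)=1$.

\begin{lem}\label{lem:up}
For $2\le t\le4$ and $x,y\in\Rd$,
$$
p_t^D(x,y)\le C\,v(x)\,p_t(x,y)\,.
$$
\end{lem}
\begin{proof}
Consider
$$
g(s,z)=(1-s)\,\phi(z-x)\,p_{t-s}(z,y)\,,\quad 0\le s\le1\,,\;z\in\Rd\,.
$$
We have $g(0,x)=p_t(x,y)$, $g(1,\cdot)=0$ and $0\le g(s,z)\le p_{t-s}(z,y)$.
Therefore (\ref{eq:Hunt}) and (\ref{eq:Dynkin}) give
$$
p_t^D(x,y)\le g(0,x)-E_xg(T,X_T)=-E_x\int_0^T(\partial_s+\fL)g(s,X_s)\,ds\,.
$$
If $z\notin B(x,1)$, then $g(\cdot,z)=0$, and so
$(\partial_s+\fL)g(s,z)\ge0$ by (\ref{eq:zero}). Since
$w(z-y)\approx w(x-y)$ on the support of $g$, (\ref{eq:der}) shows that $g$,
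$\partial_sg$ and $\nabla_z^2g$ are bounded by $Cw(x-y)$. By (\ref{eq:C2}), so
is $(\partial_s+\fL)g$. Altogether,
$$
-(\partial_s+\fL)g(s,z)\le C\,w(x-y)\,\mathbf 1_{B(x,1)}(z)\,,
$$
and $p_t^D(x,y)\le Cv(x)w(x-y)\le Cv(x)p_t(x,y)$.
\end{proof}

\begin{lem}\label{lem:low}
There is $R=R(d,\alpha)\ge1$ such that for $2\le t\le4$, $x\in\Rd$ and
$\delta_D(y)\ge R$,
$$
p_t^D(x,y)\ge c\,v(x)\,p_t(x,y)\,.
$$
\end{lem}
\begin{proof}
If $|z-y|<1$ and $\delta_D(y)\ge R$, then
$p^D_{t-1}(z,y)\ge c-CR^{-d-\alpha}$ by (\ref{eq:Hunt}) and (\ref{eq:free}).
Fixing $R\ge1$ large enough, we get
\begin{equation}\label{eq:near}
p_{t-1}^D(z,y)\ge c\,\phi(z-y)\,,\quad z\in\Rd\,.
\end{equation}

We claim that for some positive constants $\lambda$ and $\varepsilon$,
\begin{equation}\label{eq:bump}
\lambda\phi+\fL\phi\ge\varepsilon w\quad\text{on }\Rd\,.
\end{equation}
Indeed, by (\ref{eq:zero}) the continuous function $\fL\phi/w$ is positive on
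the closed set $\{\phi=0\}$ and has a positive limit at infinity. So it exceeds
some $\varepsilon>0$ on this set. Then $\{\fL\phi\le\varepsilon w\}$ is a
compact subset of $\{\phi>0\}$. On it $\phi$ is bounded away from zero, and
(\ref{eq:bump}) holds for large $\lambda$.

Now consider
$$
g(s,z)=e^{\lambda s}\phi(z-y)\,,\quad 0\le s\le1\,,\;z\in\Rd\,.
$$
This function is nonnegative, it vanishes for $z\notin D$, and by
(\ref{eq:bump}),
$$
(\partial_s+\fL)g(s,z)\ge\varepsilon w(z-y)
\ge c\,w(x-y)\,\mathbf 1_{B(x,1)}(z)\,.
$$
Therefore (\ref{eq:Dynkin}) gives
$$
e^\lambda\int_\Rd p_1^D(x,z)\phi(z-y)\,dz=E_xg(T,X_T)\ge c\,v(x)\,w(x-y)\,.
$$
By (\ref{eq:near}) and the semigroup property, the left-hand side is at most
$Cp_t^D(x,y)$. Since $w(x-y)\approx p_t(x,y)$, the lemma follows.
\end{proof}

\section{Cones}\label{s:c}

Let $0<\Theta<\pi$. From now on $D$ is the right circular cone
$$
\Gamma=\{x\in\Rd:\,x_d>|x|\cos\Theta\}\,.
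$$
The cone $K=\{u\in\Rd:\,u_d>|u|\,|\cos\Theta|\}$ is open and nonempty, and
$\Gamma+K\subset\Gamma$ by the triangle inequality. We fix a ball
$B(a,R+1)\subset K$ and let $B_x=B(x+a,1)$. Then
\begin{equation}\label{eq:deep}
\delta_\Gamma(z)\ge R\quad\text{and}\quad|z-x|\le|a|+1\,,
\qquad x\in\Gamma\,,\;z\in B_x\,.
\end{equation}

\begin{lem}\label{lem:surv}
We have $P_x(\tau_\Gamma>4)\approx v(x)$ for $x\in\Gamma$.
\end{lem}
\begin{proof}
Recall that $P_x(\tau_\Gamma>4)=\int p_4^\Gamma(x,z)dz$. By
Lemma~\ref{lem:up} the integral is at most $Cv(x)$. By Lemma~\ref{lem:low} and
(\ref{eq:deep}), its part over $B_x$ is at least $cv(x)$.
\end{proof}

\begin{thm}\label{thm:main}
With constants depending only on $d$, $\alpha$ and $\Theta$,
$$
p^\Gamma_t(x,y)\approx P_x(\tau_\Gamma>t)\,P_y(\tau_\Gamma>t)\,p_t(x,y)\,,
\quad x,y\in\Rd\,,\;t>0\,.
$$
\end{thm}
\begin{proof}
If $x\notin\Gamma$, then $x-K\subset\Gamma^c$, so
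$P_x(\tau_\Gamma\le s)\ge P_0(X_1\in-K)>0$ for all $s>0$. By Blumenthal's
zero-one law $P_x(\tau_\Gamma=0)=1$, and both sides vanish. By symmetry and
(\ref{eq:scale}) we may thus assume that $x,y\in\Gamma$ and $t=4$. We have
$$
p_4^\Gamma(x,y)=\int_\Rd p_2^\Gamma(x,z)\,p_2^\Gamma(y,z)\,dz\,.
$$
By Lemma~\ref{lem:up} this is at most $Cv(x)v(y)p_4(x,y)$. By
Lemma~\ref{lem:low} and (\ref{eq:deep}) it is at least
$$
c\,v(x)v(y)\int_{B_y}w(x-z)w(y-z)\,dz\ge c\,v(x)v(y)\,p_4(x,y)\,.
$$
Lemma~\ref{lem:surv} ends the proof.
\end{proof}

The explicit form of the estimate in \cite{BG} involves an exponent
$\beta=\beta(d,\alpha,\Theta)$, defined by the following result of Ba\~nuelos
and Bogdan \cite[Theorem~3.2]{BB}. Up to a constant factor there is a unique
nonzero function $M\ge0$ on $\Rd$, the Martin kernel, which vanishes off
$\Gamma$ and satisfies $M(x)=E_xM(X_{\tau_U})$ for bounded open
$U\subset\Gamma$ and $x\in U$. It is locally bounded and homogeneous of degree
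$\beta\in[0,\alpha)$. That result rests on BHP, and we use it only in the
corollary below. We also need two classical formulas for a ball $B=B(b,r)$,
from \cite{G} and \cite{BlGR}:
\begin{align}
E_x\tau_B&=c\,(r^2-|x-b|^2)^{\alpha/2}\,,\quad x\in B\,,\label{eq:in}\\
P_x(X\text{ never hits }B)&=c\int_0^{|x-b|^2/r^2-1}
\frac{u^{\alpha/2-1}\,du}{(1+u)^{d/2}}\,,\quad x\notin B\,,\;d>\alpha\,.
\label{eq:out}
\end{align}

\begin{cor}\label{cor:expl}
Let $q(x)=(1\wedge\delta_\Gamma(x))^{\alpha/2}(1\wedge|x|)^{\beta-\alpha/2}$.
For $x,y\in\Gamma$ and $t>0$ we have
$P_x(\tau_\Gamma>t)\approx q(t^{-1/\alpha}x)$ and
$$
p_t^\Gamma(x,y)\approx q(t^{-1/\alpha}x)\,q(t^{-1/\alpha}y)
\left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right).
$$
\end{cor}
\begin{proof}
Note that $q(4^{1/\alpha}x)\approx q(x)$. By Theorem~\ref{thm:main},
Lemma~\ref{lem:surv}, (\ref{eq:free}) and (\ref{eq:scale}), it suffices to show
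that $v\approx q$ on $\Gamma$.

Let $|x|\ge1$. We compare $\Gamma$ with tangent balls, as is usual for smooth
sets. There is $r\in(0,1/2)$ such that at each $z\in\partial\Gamma$ with
$|z|\ge1/2$ we have tangent balls $B\subset\Gamma$ and $B'\subset\Gamma^c$ of
radius $r$. If $\delta_\Gamma(x)\ge r$, which is always so for $d=1$, then
$1\ge v(x)\ge E_0(\tau_{B(0,r)}\wedge1)>0$, as required. Otherwise we take the
balls at a boundary point nearest to $x$. Then $x\in B\subset B(x,1)$, and $x$
is at distance $\delta_\Gamma(x)$ from both $\partial B$ and $B'$. By
(\ref{eq:in}) and the Markov property,
\begin{align*}
c\,\delta_\Gamma(x)^{\alpha/2}\le E_x\tau_B
&\le E_x(\tau_B\wedge1)+P_x(\tau_B>1)\sup_{y\in B}E_y\tau_B\\
&\le CE_x(\tau_B\wedge1)\le Cv(x)\,.
\end{align*}
Let $h(y)=P_y(X\text{ never hits }B')$. By (\ref{eq:out}) and (\ref{eq:deep}),
$h(x)\le C\delta_\Gamma(x)^{\alpha/2}$, and $h\ge c$ on $B_x$. The Markov
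property and Lemma~\ref{lem:low} give
$$
C\delta_\Gamma(x)^{\alpha/2}\ge h(x)\ge\int_{B_x}p_4^\Gamma(x,y)h(y)\,dy
\ge c\,v(x)\,.
$$
Thus $v(x)\approx q(x)$ for $|x|\ge1$.

Near the vertex we use the known invariance of $M$ (cf.~\cite{BKLP}),
\begin{equation}\label{eq:inv}
M(x)=\int_\Rd p_4^\Gamma(x,y)M(y)\,dy\,,\quad x\in\Gamma\,.
\end{equation}
To verify it, let $U=\Gamma\cap B(0,n)$ with $n>|x|$. The Markov property gives
$M(x)=E_xM(X_{\tau_U\wedge4})$. The integrand is at most
$C\sup_{s\le4}|X_s|^\beta$, which is integrable by L\'evy's maximal inequality
and (\ref{eq:free}), because $\beta<\alpha$. On each path
$\tau_U\wedge4=\tau_\Gamma\wedge4$ for large $n$, so dominated convergence
yields (\ref{eq:inv}).

Now let $|x|\le1$. By (\ref{eq:inv}) and Lemmas~\ref{lem:up} and \ref{lem:low},
$$
c\,v(x)\int_{\{\delta_\Gamma\ge R\}}w(y)M(y)\,dy\le M(x)
\le C\,v(x)\int_\Rd w(y)M(y)\,dy\,.
$$
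The second integral is finite because $\beta<\alpha$. The first is positive
because $\{M>0\}$ is a dilation invariant subset of $\Gamma$, of positive
measure by (\ref{eq:inv}). Hence $v(x)\approx M(x)$. We apply this to $x$ and
to $x/|x|$, and use the first part of the proof:
$$
v(x)\approx|x|^\beta M(x/|x|)\approx|x|^\beta v(x/|x|)
\approx|x|^\beta\big(\delta_\Gamma(x)/|x|\big)^{\alpha/2}=q(x)\,.
$$
This proves the corollary.
\end{proof}

The shape of $\Gamma$ enters the proof of Theorem~\ref{thm:main} at $t=4$ only
through the inclusion $\Gamma+K\subset\Gamma$. If $D$ is the domain above the
graph of a Lipschitz function, then all the dilates of $D$ satisfy such an
inclusion with a common cone $K$. So the same proof gives (\ref{eq:main}) for
$D$ and all $t>0$, as conjectured in \cite{BG} and proved in \cite{BGR}.

Finally, $R$ was taken large only to read (\ref{eq:near}) off Hunt's formula.
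One may instead use the known positivity and joint continuity of the heat
kernel of a ball. Then (\ref{eq:near}) holds for any given $R>0$ and $\phi$
supported in $B(0,R/2)$, and Lemma~\ref{lem:low} follows with $c$ depending on
$R$. After scaling, the proofs of Lemma~\ref{lem:surv} and
Theorem~\ref{thm:main} then give the factorization of $p_t^D(x,y)$ for
$x,y\in D$ whenever $D\cap B(x,t^{1/\alpha})$ and $D\cap B(y,t^{1/\alpha})$
contain balls of radius $\kappa t^{1/\alpha}$, with constants depending on $d$,
$\alpha$ and $\kappa$. This is the result of \cite{BGR} for $\kappa$-fat sets.

\begin{thebibliography}{99}

\bibitem{BB}
R.~Ba\~nuelos and K.~Bogdan.
\newblock Symmetric stable processes in cones.
\newblock {\em Potential Anal.}, 21(3):263--288, 2004.

\bibitem{BlG}
R.~M. Blumenthal and R.~K. Getoor.
\newblock Some theorems on stable processes.
\newblock {\em Trans. Amer. Math. Soc.}, 95:263--273, 1960.

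\bibitem{BlGR}
R.~M. Blumenthal, R.~K. Getoor, and D.~B. Ray.
\newblock On the distribution of first hits for the symmetric stable processes.
\newblock {\em Trans. Amer. Math. Soc.}, 99:540--554, 1961.

\bibitem{BG}
K.~Bogdan and T.~Grzywny.
\newblock Heat kernel of fractional Laplacian in cones.
\newblock {\em Colloq. Math.}, 118(2):365--377, 2010. arXiv:0903.2269.

\bibitem{BGR}
K.~Bogdan, T.~Grzywny, and M.~Ryznar.
\newblock Heat kernel estimates for the fractional Laplacian with Dirichlet
conditions.
\newblock {\em Ann. Probab.}, 38(5):1901--1923, 2010.

\bibitem{BJ}
K.~Bogdan and T.~Jakubowski.
\newblock Estimates of heat kernel of fractional Laplacian perturbed by
gradient operators.
\newblock {\em Comm. Math. Phys.}, 271(1):179--198, 2007.

\bibitem{BKLP}
K.~Bogdan, P.~Knosalla, {\L}.~Le\.zaj, and D.~Pilarczyk.
\newblock Self-similar solution for fractional Laplacian in cones.
\newblock {\em Electron. J. Probab.}, 29:1--24, 2024.

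\bibitem{BKK}
K.~Bogdan, T.~Kumagai, and M.~Kwa\'snicki.
\newblock Boundary Harnack inequality for Markov processes with jumps.
\newblock {\em Trans. Amer. Math. Soc.}, 367(1):477--517, 2015.

\bibitem{CKS}
Z.-Q. Chen, P.~Kim, and R.~Song.
\newblock Heat kernel estimates for the Dirichlet fractional Laplacian.
\newblock {\em J. Eur. Math. Soc.}, 12:1307--1329, 2010.

\bibitem{CKS2}
Z.-Q. Chen, P.~Kim, and R.~Song.
\newblock Dirichlet heat kernel estimates for rotationally symmetric L\'evy
processes.
\newblock {\em Proc. Lond. Math. Soc.}, 109(1):90--120, 2014.

\bibitem{CKSV}
S.~Cho, P.~Kim, R.~Song, and Z.~Vondra\v{c}ek.
\newblock Factorization and estimates of Dirichlet heat kernels for non-local
operators with critical killings.
\newblock {\em J. Math. Pures Appl.}, 143:208--256, 2020. arXiv:1809.01782.

\bibitem{G}
R.~K. Getoor.
\newblock First passage times for symmetric stable processes in space.
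\newblock {\em Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{L}
{\L}.~Le\.zaj.
\newblock Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel
and Yaglom limit.
\newblock arXiv:2310.08570, 2023.

\bibitem{M}
K.~Michalik.
\newblock Sharp estimates of the Green function, the Poisson kernel and the
Martin kernel of cones for symmetric stable processes.
\newblock {\em Hiroshima Math. J.}, 36(1):1--21, 2006.

\bibitem{RS}
X.~Ros-Oton and J.~Serra.
\newblock The boundary Harnack principle for nonlocal elliptic operators in
non-divergence form.
\newblock {\em Potential Anal.}, 51:315--331, 2019. arXiv:1610.05666.

\bibitem{V}
N.~T. Varopoulos.
\newblock Gaussian estimates in Lipschitz domains.
\newblock {\em Canad. J. Math.}, 55(2):401--431, 2003.

\end{thebibliography}

\end{document}
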